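\documentclass[a4paper]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\rig}{\operatorname{rig}}
\newcommand{\WSP}{\ensuremath{\mathrm{WSP}}}
\newcommand{\collapse}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP/poly}}}
\newcommand{\nocollapse}{\ensuremath{\mathsf{NP}\not\subseteq\mathsf{coNP/poly}}}

\begin{document}

\title{A Kernelization Dichotomy for Workflow Satisfiability with Arbitrary Binary Relations on Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \textsc{workflow satisfiability problem} (\WSP) asks for an assignment of $k$ tasks to authorized users that obeys a set of constraints. In the model of Wang and Li (2010), constraints may refer to arbitrary binary relations between users, such as seniority or conflict of interest. Since users far outnumber tasks, one would like to discard all but poly$(k)$ of them. Gutin, Kratsch and Wahlstr\"om (2014) determined when this is possible for regular constraints, which depend only on which tasks share a user.

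We classify all hereditary languages of binary relations that include separation-of-duty. There are exactly two obstructions, which we call cubes and towers. (1)~If a language excludes a cube and a tower, then a single reduction rule, the same for all languages, gives a kernel of size polynomial in $k$ and the length of the constraints. This holds for arbitrary monotone combinations of constraints. (2)~Otherwise, constraints on three tasks already rule out a polynomial compression, unless \collapse. For languages with boundedly many relations in which users may be duplicated, the same dichotomy holds for constraints on two tasks. We also prove an unconditional gap theorem: the rigidity function of a language, which bounds the number of users left by the rule, is either polynomial or at least $q^{\Omega(\log q/\log\log q)}$. This is optimal up to the factor $\log\log q$.
\end{abstract}

\section{Introduction}\label{sec:intro}

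A workflow divides a piece of work into tasks, each with a list of the users who may carry it out. Security policies add \emph{constraints} that link different tasks. The most common one is \emph{separation-of-duty}, which asks for two tasks to go to different users. The \textsc{workflow satisfiability problem} (\WSP) is to decide whether all tasks can be assigned in accordance with the lists and the constraints. It is a conservative constraint satisfaction problem with few variables (the $k$ tasks) and a large domain (the $n$ users).

Many policies refer to the structure of the organization. For instance, suppose that a payment is requested in task $s_1$, approved in $s_2$, and audited in $s_3$ and $s_4$. One may require the approver to be senior to the requester, the auditors to be different people, and at least one auditor to have no conflict of interest with the requester. Such rules are expressed by \emph{entailment constraints} $(\rho,T,T')$, where $\rho$ is a binary relation on users: some task of $T$ and some task of $T'$ must receive users related by $\rho$. The constraint has \emph{Type~1} if both sets are singletons, which is the model of Crampton~\cite{Cr05}. It has \emph{Type~2} if at least one is, which is the model of Wang and Li~\cite{WangLi10}.

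Wang and Li proposed $k$ as a parameter and showed that \WSP{} is $\mathsf{W[1]}$-hard for arbitrary relations. Fixed-parameter algorithms are known for constraints that depend only on which tasks share a user~\cite{CCGGJ14}, for hierarchies of departments~\cite{CGY13,CGGJW15}, and for certain seniority orders~\cite{CCGJR12}. Jonsson et al.~\cite{JLVW25} have begun a general study of constraint satisfaction with few variables and unbounded domain.

Less is known about preprocessing. Crampton, Gutin and Yeo~\cite{CGY13} reduced instances with Type~1 constraints over $=$ and $\neq$ to at most $k$ users, and gave lower bounds for two extensions of this case. Gutin, Kratsch and Wahlstr\"om~\cite{GKW14} asked which constraint languages allow a reduction to poly$(k)$ users. They proved a dichotomy for \emph{regular} constraints and posed the problem of going beyond them. Regular constraints treat all users alike, so they cannot express seniority, departments or conflicts of interest. In this paper we answer the question for the Wang--Li model, with no restriction on the binary relations.

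\paragraph{Our results.}
An \emph{organization} is a finite set of users with some binary relations, one of which is $\neq$. A \emph{language} is any class of organizations that is closed under deleting users and relations. It need not be decidable, and the number of relations need not be bounded. We call a language \emph{tame} if it excludes a \emph{cube} and a \emph{tower}, two explicit patterns defined in Section~\ref{sec:prelim}. Let $m$ be the total length of the constraints. Theorem~\ref{thm:main} states the following.
\begin{itemize}
\item Every tame language has a kernel of size poly$(k+m)$, even if constraints are arbitrary monotone formulas. The algorithm does not depend on the language. If the number of relations is bounded, it leaves poly$(k)$ users.
\item No other language has a polynomial compression, even for Type~2 constraints on three tasks, unless \collapse.
\item Type~1 constraints suffice for the lower bound if the language contains towers of all heights. They also suffice if it has boundedly many relations and users can be duplicated, as is the case when relations are defined by attributes of users.
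\end{itemize}
For boundedly many relations, this combines with the theorem of~\cite{GKW14} into a single classification (Corollary~\ref{cor:regular}). One concrete consequence is that Type~1 constraints over $\neq$ and a linear seniority order have no polynomial kernel, although $\neq$ alone has one and the order alone is solved greedily. We also show that the function governing the reduction rule jumps from polynomial to quasi-polynomial growth (Theorem~\ref{thm:gap}), and that some language has a quasi-polynomial kernel but no polynomial one (Proposition~\ref{prop:free}).

The main work is to show that there is no third obstruction: a large instance on which the rule is stuck contains a cube or a tower (Theorem~\ref{thm:rigid}). Ramsey's theorem is too weak for this, as ``large'' only means polynomial in the parameter. Instead we build random towers, one level at a time, in such a way that any fixed user is unlikely to tell the members of a tower apart.

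Several ingredients come from earlier work. The reduction rule is an approximate form of Freuder's value substitution~\cite{Freuder91}. Excluded bipartite patterns have served as sufficient conditions in algorithms and kernels for domination, independence and covering~\cite{PRS12,FPST19,Guillemot23}. Our use of packing and minimax follows the construction of matchings of low crossing number by Chazelle and Welzl~\cite{CW89}. The lower bounds use the collision argument of Fomin and Golovach~\cite{FG26}, together with the idea of reading a table at a hashed address, which appears in the recent preprints~\cite{FVS26,Hfree26}.

\paragraph{Organization.}
Section~\ref{sec:prelim} defines the problems and the obstructions. Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:dichotomy} proves the dichotomy and its consequences, and Section~\ref{sec:conclusion} gives an overview and open problems.

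\section{Preliminaries}\label{sec:prelim}

We write $[d]=\{1,\dots,d\}$, and $\log$ has base two. For a bit string $a$, let $a_{\le j}=a_1\dots a_j$ and $a_{<j}=a_1\dots a_{j-1}$.

\subsection{Languages, constraints and obstructions}

An \emph{organization} $O$ consists of a finite set $U$ of users and a finite list of binary relations on $U$. The list always contains disequality $\neq$, and it contains the converse $\rho^{-1}$ of each of its relations $\rho$. A \emph{language} is a class $\cL$ of organizations closed under isomorphism, under deleting users, and under deleting a relation other than $\neq$ together with its converse. It is \emph{bounded} if its members have a bounded number of relations. It is \emph{closed under cloning} if, for every $O\in\cL$ and every map $p$ from a finite set $U'$ to $U$, it contains the organization on $U'$ in which each relation $\rho$ other than $\neq$ is replaced by $\{(u,v):\rho(p(u),p(v))\}$.

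An instance of \WSP{} over $\cL$ consists of an organization $O\in\cL$, a set $S$ of tasks, an authorization list $A(s)\subseteq U$ for each $s\in S$, and a set of constraints. Relations are given as matrices, and membership of $O$ in $\cL$ is a promise. A \emph{plan} is a map $\pi\colon S\to U$. It is \emph{valid} if $\pi(s)\in A(s)$ for all $s$ and all constraints hold. Constraints are built from \emph{atoms} $\rho(s,s')$, where $s,s'$ are distinct tasks; the atom holds if $\rho(\pi(s),\pi(s'))$. We consider three problems of increasing generality.
\begin{description}
\item[$\WSP_1(\cL)$:] Every constraint is an atom.
\item[$\WSP_2(\cL)$:] Every constraint is an atom or has the form $\rho(s,s')\vee\rho(s,s'')$.
\item[$\WSP_*(\cL)$:] Constraints are arbitrary formulas built from atoms with $\wedge$ and $\vee$.
\end{description}
The Wang--Li model lies between the last two. Let $n=|U|$ and $k=|S|$, let $m$ be the total length of the constraints, and let $\sigma$ be the number of relations. After deleting unused relations we have $\sigma\le 2m+1$.

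\paragraph{Cubes.}
A \emph{cube of dimension $d$} consists of relations $\rho_1,\dots,\rho_d$, not necessarily distinct, and sets $V_1,\dots,V_d\subseteq U$ such that for every $I\subseteq[d]$ some user $u$ satisfies
\[
 I=\{i\in[d]: \rho_i(u,v)\text{ for some }v\in V_i\}.
\]
A \emph{matching of size $d$} in a relation $\rho$ consists of users $u_i,v_i$, $i\in[d]$, such that $\rho(u_i,v_j)$ holds exactly when $i=j$.

A matching of size $2^d$ gives a cube of dimension $d$: index it by the sets $I\subseteq[d]$ and put $V_i=\{v_I:i\in I\}$. Conversely, if $d$ of the relations of a cube coincide, then the corresponding singletons $I=\{i\}$ give a matching of size $d$. So a bounded language has cubes of all dimensions if and only if it has matchings of all sizes.

\paragraph{Towers.}
A \emph{tower of height $h\ge1$} is an injective map $f\colon\bits^h\to U$ with the following property. For all $1\le j<h$ and $b\in\bits$ there are a relation $\rho$ and a tower $g$ of height $j$ such that, for all $a\in\bits^h$,
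\begin{itemize}
\item[(T1)] $\rho(f(a),g(a_{\le j}))$ holds, and
\item[(T2)] if $a_j\neq b$, then $\rho(f(a),g(a_{<j}\,b))$ does not hold.
\end{itemize}
Thus a tower of height one is a pair of distinct users. In general, $g$ can check that the $j$th bit of $a$ is $b$, once the earlier bits are known.

For example, every lexicographically increasing map $f\colon\bits^h\to\mathbb{R}$ is a tower for the relations $<$ and $>$. For $b=1$, take the relation $>$ and put $g(w)$ just below $f(w0\dots0)$. For $b=0$, take $<$ and put $g(w)$ just above $f(w1\dots1)$. Both maps $g$ are increasing, so induction applies.

It is convenient to unfold the recursion. Let $\Delta_h$ be the rooted tree whose nodes $\nu$ carry heights $h_\nu$ as follows. The root has height $h$, and every node $\nu$ has one \emph{$(j,b)$-child} of height $j$ for each $1\le j<h_\nu$ and $b\in\bits$. This tree has $3^{h-1}$ nodes. A \emph{certified tower} assigns an injective map $f_\nu\colon\bits^{h_\nu}\to U$ to every node, and a relation $\rho_\nu$ to every non-root node. We require (T1) and (T2) for $f=f_\nu$, $g=f_{\nu'}$ and $\rho=\rho_{\nu'}$ whenever $\nu'$ is the $(j,b)$-child of $\nu$. The towers are exactly the root maps of certified towers.

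A language is \emph{tame} if there are $d$ and $h$ such that none of its members contains a cube of dimension $d$ or a tower of height $h$.

\paragraph{Tests and rigidity.}
A \emph{test} is a pair $(\rho,v)$ of a relation and a user. A user $u$ \emph{passes} it if $\rho(u,v)$ holds, and \emph{fails} it otherwise. A set $K$ of tests \emph{isolates} $u$ in a set $X\ni u$ if $u$ is the only member of $X$ that passes all tests in $K$.

For an integer $q\ge2$, an organization is \emph{$q$-rigid} if it has at most $q$ relations and its users can be partitioned into at most $q$ \emph{parts}, so that each user $u$ is isolated in its part by a set $K(u)$ of at most $q$ tests. It suffices to find $q$ possibly overlapping sets such that each user is so isolated in one of them, because isolation is inherited by subsets. Let $\rig_\cL(q)$ be the supremum of the number of users of a $q$-rigid member of $\cL$.

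\subsection{Parameterized complexity and kernelization}

Our parameter is $k+m$. For $\WSP_1$ and $\WSP_2$ over a bounded language it is equivalent to $k$, since removing duplicate constraints gives $m=\Oh(k^3)$. A \emph{polynomial kernel} is a polynomial-time algorithm that turns each instance into an equivalent instance of the same problem of size $(k+m)^{\Oh(1)}$. A \emph{polynomial compression} is a polynomial-time algorithm that turns each instance into a bit string of length $(k+m)^{\Oh(1)}$, such that instances with the same string have the same answer. Every kernel is a compression. Our lower bounds assume \nocollapse, which holds unless the polynomial hierarchy collapses.

\section{Lower bounds for kernelization}\label{sec:lower}

All our lower bounds encode the problem of reading one entry of a large table at an address that is hard to compute. An \emph{address circuit} $\varphi$ is a Boolean circuit that accepts or rejects its input and also outputs an \emph{address} in $\bits^h$, where $h\ge2$. Its number of gates, including inputs and outputs, is $|\varphi|$. It \emph{points to $a$} if it accepts exactly one input and the address of that input is $a$.

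A \emph{lookup reduction} to one of our problems receives $\varphi$, a set $Q\subseteq\bits^h$, and $2^{\Oh(h)}$ bits of advice that depend only on $h$. In time polynomial in $2^h+|\varphi|$ it outputs an instance with $k+m\le2^{o(h)}|\varphi|^{\Oh(1)}$. If $\varphi$ points to $a$, the instance must have a valid plan exactly when $a\in Q$. For other circuits the answer may be arbitrary.

The next lemma is a variant of the arguments in~\cite{FG26,FVS26}. We prove the form that we need.

\begin{lemma}\label{lem:lookup}
If a problem has a lookup reduction and a polynomial compression, then \collapse.
\end{lemma}
\begin{proof}
Composing the two algorithms gives a string $Z(\varphi,Q)$ of length at most $2^{o(h)}|\varphi|^c$, for some integer $c$. We describe a nondeterministic polynomial-time procedure, with advice, that accepts every unsatisfiable CNF formula $\psi$ and rejects every $\psi$ with exactly one satisfying assignment.

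Let $N$ be the length of $\psi$, and put $B=N^{2c+1}+1$ and $h=2\lceil\log B\rceil$. For a matrix $M\in\mathbb{F}_2^{h\times i}$, let $\varphi_M$ be the circuit that accepts $y$ if $y$ satisfies $\psi$, and outputs the address $My_{\le i}$. Short formulas can be handled by brute force, so we may assume that $|\varphi_M|\le N^2$ and that every $Z(\varphi_M,Q)$ has length less than $B$.

The procedure maintains a list of prefixes of assignments, initially just the empty prefix. For the $i$th variable, it extends each prefix in both ways. Then it repeats the following while the list has at least $B$ entries.
\begin{enumerate}
\item Take a set $Y$ of $B$ entries.
\item Guess a matrix $M\in\mathbb{F}_2^{h\times i}$ and distinct sets $P,P'\subseteq Y$. Reject unless $M$ is injective on $Y$ and $Z(\varphi_M,M(P))=Z(\varphi_M,M(P'))$.
\item Remove the symmetric difference $P\triangle P'$ from the list.
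\end{enumerate}
After the last variable, it accepts if no entry of the list satisfies $\psi$.

A successful guess always exists. A random $M$ fails to be injective on $Y$ with probability at most $\binom B2 2^{-h}<1$, and $Y$ has more subsets than there are strings of length less than $B$. Hence unsatisfiable formulas are accepted. Now suppose that $y$ is the only satisfying assignment, so that $\varphi_M$ points to $My_{\le i}$. If $y_{\le i}$ were in $P\triangle P'$, this address would lie in exactly one of $M(P)$ and $M(P')$, and the two strings would differ. So the prefix of $y$ is never removed, and the procedure rejects.

Finally, apply the reduction of Valiant and Vazirani~\cite{VV86} polynomially many times and fix its random bits as advice. It maps an unsatisfiable formula to a list of unsatisfiable formulas, and a satisfiable formula to a list in which some formula has exactly one satisfying assignment. Running the procedure on the whole list places unsatisfiability in $\mathsf{NP/poly}$.
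\end{proof}

Separation-of-duty constraints express list coloring, so they can compute any part of the address.

\begin{lemma}\label{lem:gadget}
Let $\varphi$ be an address circuit, let $J\subseteq[h]$ be a set of $\ell\ge1$ positions, and let $D\supseteq\bits^\ell$ be a set of at least four colors. In time polynomial in $|\varphi|+|D|$ one can construct a graph with color lists from $D$, and an \emph{output vertex} $x$ with list $\bits^\ell$, with the following property. If $\varphi$ points to $a$, then the graph has a proper list coloring, and every such coloring gives $x$ the color $(a_j)_{j\in J}$.
\end{lemma}
\begin{proof}
Write a 3-CNF formula, with one variable per gate, stating that $\varphi$ accepts. Besides $x$, create a vertex with two colors for each variable, and a vertex for each clause with one color for each of its literals. We must forbid a clause to select a false literal, and forbid $x$ to disagree with an address variable. So it suffices to be able to forbid a single combination ``$y$ has color $z$ and $y'$ has color $z'$''.

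Choose distinct colors $c,c'\notin\{z,z'\}$. Join $y$ to $y'$ by a path with three new inner vertices whose lists are $\{z,c\}$, $\{c,c'\}$ and $\{c',z'\}$. In the forbidden case the first and third get $c$ and $c'$, and the second has no color left. If $y$ does not have color $z$, give the first two the colors $z$ and $c$; the third then has an available color. The case that $y'$ does not have color $z'$ is symmetric.
\end{proof}

We call this graph the \emph{gadget} for $J$. We take $D=\bits^\ell$ if $\ell\ge2$, and add two \emph{spare} colors if $\ell=1$. In the reductions below, its vertices become tasks and its edges become $\neq$-constraints.

\begin{lemma}\label{lem:cube}
If $\cL$ contains cubes of all dimensions, then $\WSP_2(\cL)$ has a lookup reduction.
\end{lemma}
\begin{proof}
Index a cube of dimension $2h$ by $[h]\times\bits$, and choose users $u_a$, $a\in\bits^h$, such that
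\begin{equation}\label{eq:cube}
 \rho_{j,b}(u_a,v)\text{ for some }v\in V_{j,b}\quad\Longleftrightarrow\quad a_j=b.
\end{equation}
Keep only the relations of the cube, the users $u_a$, and one witness $v$ for each $a$ and $j$. This organization has size $2^{\Oh(h)}$ and serves as advice.

Create a task $x$ with list $\{u_a:a\in Q\}$, and tasks $y_{j,b}$ with lists $V_{j,b}$. For each $j$, add the gadget for $\{j\}$, with output $x_j$. Represent its color $0$ by $u_{1\dots1}$, its color $1$ by $u_{0\dots0}$, and the spare colors by two other users. For all $j$ and $b$, add the constraint
\[
 \rho_{j,b}^{-1}(y_{j,b},x)\ \vee\ \rho_{j,b}^{-1}(y_{j,b},x_j).
\]
Suppose that $\varphi$ points to $a$. By~\eqref{eq:cube}, the second atom can be satisfied through the choice of $y_{j,b}$ exactly when $b\neq a_j$. If $x$ receives $u_{a'}$, the first can be satisfied exactly when $b=a'_j$. So all constraints can be satisfied if and only if $x$ receives $u_a$, which is authorized if and only if $a\in Q$.
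\end{proof}

A certified tower has too many nodes to be used in full, so we prune it. For $h\ge2$, put
\[
 \ell=\bigl\lceil\sqrt{h\log h}\,\bigr\rceil\qquad\text{and}\qquad p_\nu=\max(0,h_\nu-\ell).
\]
Starting at the root of $\Delta_h$, keep only the $(j,b)$-children of each node $\nu$ with $j\le p_\nu$. The resulting tree $\Delta'_h$ has depth at most $h/\ell$, and each node has at most $2h$ children. It therefore has at most $(2h)^{h/\ell+1}=2^{\Oh(\ell)}$ nodes. The remaining children will determine the first $p_\nu$ bits at $\nu$, and a gadget will determine the rest.

\begin{lemma}\label{lem:tower}
If $\cL$ contains towers of all heights, then $\WSP_1(\cL)$ has a lookup reduction.
\end{lemma}
\begin{proof}
The advice is a certified tower of height $h$, in an organization that contains only the users and relations occurring in it. This has size $2^{\Oh(h)}$.

For each node $\nu$ of $\Delta'_h$, let $G_\nu$ be the gadget for the positions $p_\nu+1,\dots,h_\nu$, and let $x_\nu$ be its output. A vertex with color list $X$ gets the authorization list
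\[
 \{f_\nu(wz): w\in\bits^{p_\nu},\ z\in X\}.
\]
If $h_\nu=1$, the spare colors are represented by two users outside the image of $f_\nu$. For every child $\nu'$ of $\nu$ in $\Delta'_h$ and every vertex $y$ of $G_\nu$, add the constraint $\rho_{\nu'}(y,x_{\nu'})$. Finally, at the root, restrict the list of $x_\nu$ to $f_\nu(Q)$. We have $k+m\le2^{\Oh(\ell)}|\varphi|^{\Oh(1)}$, and $\ell=o(h)$.

Suppose that $\varphi$ points to $a$. If $a\in Q$, take a proper list coloring of each $G_\nu$, and assign $f_\nu(a_{\le p_\nu}z)$ to each vertex of color $z$ (or its representative, for a spare color). The $\neq$-constraints hold because $f_\nu$ is injective. Each $x_\nu$ receives $f_\nu(a_{\le h_\nu})$, so the other constraints hold by (T1). The plan is valid.

Conversely, let $\pi$ be valid. We show that $\pi(x_\nu)=f_\nu(a_{\le h_\nu})$, working from the leaves up. For $p_\nu=0$ this is Lemma~\ref{lem:gadget}. Otherwise, let $y$ be a vertex of $G_\nu$ and write $\pi(y)=f_\nu(a')$. Suppose that $a'$ first differs from $a$ in a position $j\le p_\nu$, and let $\nu'$ be the $(j,a_j)$-child of $\nu$. By induction, $\pi(x_{\nu'})=f_{\nu'}(a'_{<j}\,a_j)$. Then (T2) shows that $\rho_{\nu'}(y,x_{\nu'})$ is violated. Hence every vertex of $G_\nu$ receives a user of the form $f_\nu(a_{\le p_\nu}z)$. The suffixes $z$ form a proper list coloring, and Lemma~\ref{lem:gadget} completes the induction. At the root we obtain $a\in Q$.
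\end{proof}

Matchings alone do not make $\WSP_1$ hard, as the relation $=$ shows. They do once users can be cloned.

\begin{lemma}\label{lem:clone}
If $\cL$ is closed under cloning and contains matchings of all sizes, then $\WSP_1(\cL)$ has a lookup reduction.
\end{lemma}
\begin{proof}
Take a matching $(u_w,v_w)$, $w\in\bits^h$, in a relation $\rho$. It has size at least four, so $\rho$ is not $\neq$. Cloning gives distinct users $u_w^z$, one for each $w$ and each of four colors $z$, such that $\rho(u_w^z,v_{w'})$ holds exactly when $w=w'$. The advice is the organization on these users and the $v_w$.

Create a task $x$ with list $\{v_w:w\in Q\}$, and add the gadget for $\{j\}$ for every $j\in[h]$. A gadget vertex $y$ with color list $X$ gets the list $\{u_w^z:w\in\bits^h,\ z\in X\}$ and the constraint $\rho(y,x)$. For the output of the $j$th gadget, keep only the users $u_w^z$ with $z=w_j$. If $x$ receives $v_w$, all gadgets are confined to the clones of $u_w$. If $\varphi$ points to $a$, the $j$th gadget can then be completed exactly when $w_j=a_j$. So a valid plan exists if and only if $a\in Q$.
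\end{proof}

Linear orders contain towers of all heights. Lemmas~\ref{lem:lookup} and~\ref{lem:tower} thus give the following.

\begin{corollary}\label{cor:order}
\WSP{} with linearly ordered users and constraints $s<s'$ and $s\neq s'$ has no polynomial compression in $k$ unless \collapse.
\end{corollary}

\section{A dichotomy for binary relations}\label{sec:dichotomy}

We now show that cubes and towers are the only obstructions.

\begin{theorem}\label{thm:main}
Let $\cL$ be a language.
\begin{enumerate}
\item[(a)] If $\cL$ is tame, then in polynomial time one can delete users from an instance of $\WSP_*(\cL)$ so that $(k\sigma)^{\Oh(1)}$ users remain and the answer is unchanged. Hence $\WSP_1(\cL)$, $\WSP_2(\cL)$ and $\WSP_*(\cL)$ have polynomial kernels.
\item[(b)] If $\cL$ is not tame, then $\WSP_2(\cL)$ has no polynomial compression unless \collapse.
\item[(c)] The lower bound in (b) already holds for $\WSP_1(\cL)$ if $\cL$ contains towers of all heights, or if $\cL$ is bounded and closed under cloning.
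\end{enumerate}
\end{theorem}

Section~\ref{sec:rule} reduces every instance, over any language, to a rigid one. Sections~\ref{sec:fine} and~\ref{sec:find} then prove the following structural result.

\begin{theorem}\label{thm:rigid}
For all $d$ and $h$ there is a constant $c$ such that, for every $q\ge2$, every $q$-rigid organization with more than $q^c$ users contains a cube of dimension $d$ or a tower of height $h$.
\end{theorem}

Section~\ref{sec:bounds} studies the growth of $\rig_\cL$, and Section~\ref{sec:examples} treats regular constraints and concrete languages.

\subsection{A user reduction for all languages}\label{sec:rule}

Let $u\in A(s)$. Isolating $u$ in $A(s)$ is a set cover problem: each test passed by $u$ covers the users of $A(s)\setminus\{u\}$ that fail it. A cover exists because of the tests $(\neq,v)$. Let $g(s,u)$ be the number of tests chosen by the greedy algorithm, which is at most $1+\ln n$ times the optimum~\cite{Johnson74}. We apply the following rule for as long as possible, where $n$ is always the current number of users.
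\begin{quote}
\textbf{Rule.} Delete a user $u$ if $g(s,u)>k\sigma(1+\ln n)$ for every task $s$ with $u\in A(s)$.
\end{quote}

\begin{lemma}\label{lem:rule}
The rule preserves the answer and can be applied exhaustively in polynomial time. If $n\ge1$ users remain, then the resulting organization is $q$-rigid for $q=1+\lceil k\sigma(1+\ln n)\rceil$.
\end{lemma}
\begin{proof}
Suppose that the rule deletes $u$, and let $\pi$ be a valid plan with $\pi(s)=u$. The set
\[
 K=\{(\rho,\pi(s')): s'\in S\setminus\{s\}\text{ and }\rho(u,\pi(s'))\}
\]
has at most $k\sigma$ tests. By the guarantee for the greedy algorithm, it does not isolate $u$ in $A(s)$. So some other user $u'\in A(s)$ passes all of $K$. Reassign $s$ to $u'$. Since the relations are closed under converse, every true atom stays true, and the plan stays valid. Repeating this for each task assigned to $u$ gives a valid plan that avoids $u$. Conversely, deleting a user creates no valid plans.

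The running time is clear. At the end, every user is isolated in one of the $k$ lists by at most $q$ tests, and $k,\sigma\le q$.
\end{proof}

For later use, note that $u'$ is always a user that the current plan does not employ. Indeed, $K$ contains $(\neq,\pi(s'))$ whenever $\pi(s')\neq u$.

\subsection{Fine families}\label{sec:fine}

Here and in Section~\ref{sec:find}, fix a $q$-rigid organization with no cube of dimension $d$, together with its parts and the sets $K(u)$. Put $\alpha=4^{-d}$. Given a probability distribution $\lambda$ on tests, the \emph{distance} of two users is the probability that exactly one of them passes a test drawn from $\lambda$. The absence of cubes is used only in the next lemma, whose second part is Dudley's packing bound~\cite{Dudley78}.

\begin{lemma}\label{lem:vc}
\leavevmode
\begin{enumerate}
\item[(i)] Let $(u,v)$ be a random pair from a relation $\rho$, with any distribution. Then $v$ has a possible value $v'$ such that $\Pr[\rho(u,v')]\ge\alpha$.
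\item[(ii)] There is a constant $c_0=c_0(d)$ such that, for every $\lambda$ and every $0<\eta\le1/2$, the users can be partitioned into at most $\eta^{-c_0}$ \emph{clusters} of diameter at most $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose not, and draw $2^d$ independent pairs $(u_i,v_i)$. The probability that $\rho(u_i,v_j)$ holds for some $i\neq j$ is less than $4^d\alpha=1$. So there is a matching of size $2^d$, and hence a cube of dimension $d$.

(ii) Take a maximal set of users with pairwise distances greater than $\eta/2$, and let $p$ be its size. Assigning each user to a nearest member gives $p$ clusters. Assume $p\ge2$, and draw $z=\lceil(4/\eta)\ln p\rceil$ tests from $\lambda$. Two given members agree on all of them with probability at most $e^{-\eta z/2}\le p^{-2}$. So some $z$ tests distinguish all $p$ members. On no $d$ tests do the users realize all $2^d$ outcomes, as this would be a cube. The Sauer--Shelah lemma~\cite{Sauer72} therefore gives $p\le(z+1)^d\le(6\ln p/\eta)^d$. Since $(\ln p)^d=\Oh_d(\sqrt p)$, we get $p=\Oh_d(\eta^{-2d})$.
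\end{proof}

A \emph{configuration} is an object that comes with a list of nonempty sets of users, called its \emph{bags}. In each bag we fix one user as its \emph{representative}. A test \emph{cuts} a list of bags if some bag contains both a user that passes it and a user that fails it. The \emph{union} of several configurations with $t$ bags each is the list whose $i$th bag is the union of their $i$th bags.

A probability distribution $\mu$ on a finite family of configurations is \emph{$\varepsilon$-fine} if every test cuts a random configuration with probability at most $\varepsilon$. The family is $\varepsilon$-fine if it carries such a distribution; in particular, it is then nonempty. By the minimax theorem, a family is $\varepsilon$-fine if and only if
\begin{equation}\label{eq:minimax}
 \text{for every $\lambda$, some member is cut with $\lambda$-probability at most $\varepsilon$.}
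\end{equation}
The next lemma finds many configurations that a random test rarely tells apart.

\begin{lemma}\label{lem:local}
Let $0<\eta\le1/2$, and let $\mu$ be an $(\eta/2)$-fine distribution on configurations with $t$ bags. Suppose that each configuration has one of $L$ labels. For every $\lambda$ there is a set $\cG$ of configurations with a common label such that $\mu(\cG)\ge\eta^{c_0t}/(2L)$, and the union of any $p$ members of $\cG$ is cut with $\lambda$-probability at most $p(t+1)\eta$.
\end{lemma}
\begin{proof}
By Markov's inequality, the configurations that are cut with $\lambda$-probability at most $\eta$ have measure at least $1/2$. Group them by their label and by the clusters of their $t$ representatives, using Lemma~\ref{lem:vc}(ii). Let $\cG$ be the heaviest group. A test that cuts the union of $F_1,\dots,F_p\in\cG$ either cuts some $F_j$, or distinguishes a representative of some $F_j$ from the corresponding representative of $F_1$. These events have total probability at most $p\eta+pt\eta$.
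\end{proof}

Rigidity, on the other hand, supplies a particular test that does tell many of them apart. Put $\gamma=\alpha/(4q)$.

\begin{lemma}\label{lem:separate}
Let $\delta>0$, and let $\mu$ be a $\gamma\delta$-fine distribution on configurations whose $i$th bag has at least two users. Let $\cG_0$ and $\cG_1$ be sets of measure at least $\delta$, not necessarily disjoint, such that the representatives of all their $i$th bags lie in one part. Then there are a test and subsets $\cG_0'\subseteq\cG_0$ and $\cG'_1\subseteq\cG_1$, each of measure at least $\gamma\delta$, such that all users in the $i$th bags of $\cG_0'$ pass the test and all users in the $i$th bags of $\cG'_1$ fail it.
\end{lemma}
\begin{proof}
Write $r(F)$ for the representative of the $i$th bag of $F$. For any user $u$, the test $(\neq,u)$ cuts every $F$ with $r(F)=u$. So these configurations have measure at most $\gamma\delta\le\delta/2$.

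Let $F\in\cG_0$. If $F'\in\cG_1$ and $r(F')\neq r(F)$, then $r(F')$ fails one of the at most $q$ tests in $K(r(F))$. Hence there is a test $\tau_F\in K(r(F))$ with
\[
 \mu\{F'\in\cG_1: r(F')\text{ fails }\tau_F\}\ \ge\ \frac{\delta}{2q}\ \ge\ 2\gamma\delta.
\]
There are at most $q$ relations. So on a subset of $\cG_0$ of measure at least $\delta/q$ we have $\tau_F=(\rho,v_F)$ for one fixed $\rho$. Apply Lemma~\ref{lem:vc}(i) to the pair $(r(F),v_F)$, where $F$ is drawn from $\mu$ conditioned on this subset. It yields a test $\tau$, which is one of the tests $\tau_F$, with
\[
 \mu\{F'\in\cG_0: r(F')\text{ passes }\tau\}\ \ge\ \frac{\alpha\delta}{q}\ \ge\ 2\gamma\delta.
\]
Take the two displayed sets for $\tau$ and remove the configurations that $\tau$ cuts. Each set loses measure at most $\gamma\delta$.
\end{proof}

\subsection{Towers in rigid organizations}\label{sec:find}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
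Let $\cT_h$ be the family of certified towers of height $h$. We view them as configurations with $t=3^{h-1}$ bags, the bag at $\nu$ being the image of $f_\nu$. Every bag has at least two users. We prove the following by induction on $h$.
\begin{quote}
For every $e\ge1$ there is a constant $c=c(d,h,e)$ such that $\cT_h$ is $q^{-e}$-fine whenever $n>q^c$.
\end{quote}
This implies the theorem, since a fine family is nonempty.

For $h=1$, let $\lambda$ be arbitrary and apply Lemma~\ref{lem:vc}(ii) with $\eta=q^{-e}$. If $n>q^{ec_0}$, two users share a cluster. They form a tower that is cut with probability at most $q^{-e}$, and~\eqref{eq:minimax} applies.

Now assume the statement for $h$. A \emph{separated pair} consists of two certified towers $F^0,F^1\in\cT_h$ with the same relations $\rho_\nu$, and of a test $(\rho_{\nu,b},v_{\nu,b})$ for each node $\nu$ and each $b\in\bits$. We require that the whole bag of $F^b$ at $\nu$ passes this test, and that the whole bag of $F^{1-b}$ at $\nu$ fails it. A separated pair has $3t$ bags: the $t$ bags of the union of $F^0$ and $F^1$, and the $2t$ singletons $\{v_{\nu,b}\}$. Let $\cP$ be the family of separated pairs.

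\medskip\noindent
\emph{Step 1: for every $e\ge1$ there is a constant $c$ such that $\cP$ is $q^{-e}$-fine whenever $n>q^c$.}
Put
\[
 \eta=\frac{q^{-e}}{2(t+1)},\qquad
 \delta=\frac{\eta^{c_0t}}{2q^{2t}},\qquad
 \varepsilon=\min\{\eta/2,\ \gamma^{2t}\delta\}.
\]
Since $q\ge2$, we have $\varepsilon\ge q^{-e'}$ for some $e'$ that depends only on $d$, $h$ and $e$. By induction we may assume that $\cT_h$ has an $\varepsilon$-fine distribution.

Let $\lambda$ be given. Label each certified tower by its relations and by the parts that contain its representatives. There are at most $q^{2t}$ labels, so Lemma~\ref{lem:local} gives a set $\cG$ of measure at least $\delta$. Start with $\cG_0=\cG_1=\cG$. For each of the $2t$ pairs $(\nu,b)$ in turn, apply Lemma~\ref{lem:separate} to the bag at $\nu$, with $\cG_b$ on the passing side, and replace both sets by the resulting subsets. After $i$ rounds both have measure at least $\gamma^i\delta$, so the choice of $\varepsilon$ permits every round.

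At the end, choose any $F^0\in\cG_0$ and $F^1\in\cG_1$. With the $2t$ tests found, they form a separated pair. Singletons are never cut, and $F^0,F^1\in\cG$. So this pair is cut with $\lambda$-probability at most $2(t+1)\eta=q^{-e}$. Step~1 follows from~\eqref{eq:minimax}.

\medskip\noindent
\emph{Step 2: from $\cP$ to $\cT_{h+1}$.}
The users $v_{\nu,b}$ provide (T2) for a new first bit. For (T1), each of them needs a partner that is related to the other half of the bag. Given $e$, put
\[
 \eta=\frac{q^{-e}}{(2t+1)(3t+1)},\qquad
 \delta=\frac{\eta^{3c_0t}}{2q^{2t}},\qquad
 \varepsilon=\min\{\eta/2,\ (\alpha/2)^{2t}\delta\}.
\]
By Step~1 we may assume that $\cP$ has an $\varepsilon$-fine distribution. Let $\lambda$ be given, and label each separated pair by its $2t$ relations $\rho_{\nu,b}$. Lemma~\ref{lem:local} gives a set $\cG\subseteq\cP$ of measure at least $\delta$.

We shrink a set $\cG'$, initially equal to $\cG$, once for each $(\nu,b)$. Suppose that it has measure $\delta'$. Draw a random member of $\cG'$, and let $u$ be the representative of the bag of its tower $F^b$ at $\nu$. Lemma~\ref{lem:vc}(i) applies to the pair $(u,v_{\nu,b})\in\rho_{\nu,b}$. It gives a user $v'_{\nu,b}$, which occurs as $v_{\nu,b}$ in some member of $\cG$, such that $u$ passes $(\rho_{\nu,b},v'_{\nu,b})$ on a subset of $\cG'$ of measure at least $\alpha\delta'$. Remove from this subset all members that the test cuts, and let $\cG'$ be the rest. Its measure is at least $\alpha\delta'-\varepsilon\ge\alpha\delta'/2$, where the inequality holds in all $2t$ rounds by the choice of $\varepsilon$. In each remaining member, the bags of both $F^0$ and $F^1$ at $\nu$ pass the test entirely, because their union is a bag of the separated pair.

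After the last round choose any $P\in\cG'$, with maps $f^0_\nu,f^1_\nu$ and users $v_{\nu,b}$. For each node $\nu$ of $\Delta_h$, define
\[
 f_\nu(0a)=f^0_\nu(a),\qquad f_\nu(1a)=f^1_\nu(a),\qquad
 g_{\nu,b}(b)=v_{\nu,b},\qquad g_{\nu,b}(1-b)=v'_{\nu,b}.
\]
The map $f_\nu$ is injective, since a test separates the images of $f^0_\nu$ and $f^1_\nu$. The map $g_{\nu,b}$ is injective, since the image of $f_\nu^{1-b}$ is $\rho_{\nu,b}$-related to $v'_{\nu,b}$ but not to $v_{\nu,b}$. We give $f_\nu$, which has height $h_\nu+1$, the following children.
\begin{itemize}
\item Its $(1,b)$-child is $g_{\nu,b}$, with relation $\rho_{\nu,b}$. If the first bit is $b$, then (T1) holds by the choice of $v_{\nu,b}$. If it is $1-b$, then (T1) holds by the choice of $v'_{\nu,b}$, and (T2) by that of $v_{\nu,b}$.
\item Its $(j+1,b)$-child is $f_{\nu'}$, with relation $\rho_{\nu'}$, where $\nu'$ is the $(j,b)$-child of $\nu$. Once the first bit is fixed, (T1) and (T2) are the corresponding conditions in $F^0$ or $F^1$.
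\end{itemize}
This is a certified tower of height $h+1$. Consider the union of $P$ and the $2t$ members of $\cG$ that supplied the users $v'_{\nu,b}$. Every bag of the new tower is contained in a bag of this union. So the new tower is cut with $\lambda$-probability at most $(2t+1)(3t+1)\eta=q^{-e}$. By~\eqref{eq:minimax}, the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cL$ be tame. The organization produced by Lemma~\ref{lem:rule} belongs to $\cL$. By Theorem~\ref{thm:rigid}, its number of users is zero or satisfies $n\le(2+k\sigma(1+\ln n))^c$, for a constant $c=c(\cL)$. Hence $n=\Oh((k\sigma)^{2c})$. If unused relations are deleted first, the whole instance has size $(k+m)^{\Oh(1)}$. This proves (a).

A language that is not tame contains cubes of all dimensions or towers of all heights. So (b) follows from Lemmas~\ref{lem:lookup}, \ref{lem:cube} and~\ref{lem:tower}. For (c), use Lemma~\ref{lem:clone} in place of Lemma~\ref{lem:cube}, and recall that a bounded language with cubes of all dimensions has matchings of all sizes.
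\end{proof}

\subsection{On user bounds}\label{sec:bounds}

Lemma~\ref{lem:rule} bounds the number of remaining users in terms of $\rig_\cL$. This function gives a second description of tameness, which needs no complexity assumption.

\begin{theorem}\label{thm:gap}
If $\cL$ is tame, then $\rig_\cL(q)\le q^{\Oh(1)}$. Otherwise $\rig_\cL(q)\ge q^{\Omega(\log q/\log\log q)}$.
\end{theorem}
\begin{proof}
The first statement is Theorem~\ref{thm:rigid}. For the second, there are three cases.

Suppose that $\cL$ has matchings of all sizes. In a matching, one test isolates each $u_i$ among the users $u_j$, and one test isolates each $v_i$ among the users $v_j$. So $\rig_\cL(3)=\infty$.

Suppose that matchings have bounded size, but there are cubes of all dimensions. Choose the sets $V_{j,b}$ inclusion-minimal subject to~\eqref{eq:cube}. Then each $v\in V_{j,b}$ is the only witness for some $u_a$. This gives a matching of size $|V_{j,b}|$, so these sets have bounded size. Each $u_a$ is isolated among the users $u_{a'}$ by $h$ tests, one with a witness from each $V_{j,a_j}$. Making every witness a part of its own, we get $\rig_\cL(\Oh(h))\ge2^h$.

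Finally, suppose that there are towers of all heights. Keep the users and relations of a certified tower that occur at nodes of $\Delta'_h$. The users are covered by the $2^{\Oh(\ell)}$ sets
\[
 X_{\nu,z}=\{f_\nu(wz):w\in\bits^{p_\nu}\},\qquad z\in\bits^{h_\nu-p_\nu}.
\]
By (T1) and (T2), the user $f_\nu(wz)$ is isolated in $X_{\nu,z}$ by the tests $(\rho_{\nu'},f_{\nu'}(w_{\le j}))$, where $j\le p_\nu$ and $\nu'$ is the $(j,w_j)$-child of $\nu$. So $\rig_\cL(2^{\Oh(\sqrt{h\log h})})\ge2^h$. For a given $q$, this allows us to take $h=\Omega(\log^2q/\log\log q)$.
\end{proof}

The gap cannot be made much wider. In particular, towers do not force kernels to be exponentially large.

\begin{proposition}\label{prop:free}
There is a language $\cL$ with towers of all heights such that $\rig_\cL(q)\le q^{\Oh(\log q)}$ and $\WSP_*(\cL)$ has a kernel of size $(k+m)^{\Oh(\log(k+m))}$.
\end{proposition}
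\begin{proof}
Let $O_h$ have the users $(\nu,a)$, where $\nu$ is a node of $\Delta_h$ and $a\in\bits^{h_\nu}$. For the $(j,b)$-child $\nu'$ of $\nu$, let $\rho_{\nu'}$ consist of all pairs $((\nu,a),(\nu',w))$ except those with $a_j\neq b$ and $w=a_{<j}\,b$. The maps $a\mapsto(\nu,a)$ form a certified tower. Let $\cL$ be the smallest language containing every $O_h$.

Consider a $q$-rigid member of $\cL$, and let $n_\nu$ be its number of users at $\nu$. Call $\nu$ \emph{live} if $\rho_\nu$ is present; at most $q$ nodes are live. The tests passed by a user at $\nu$ are of two kinds. A test with relation $\neq$ or $\rho_\nu^{-1}$ is failed by at most one user at $\nu$. Every other test comes from a live child, and the set of users at $\nu$ failing it is empty or consists of those with a given prefix. These sets form a laminar family, and for one fixed child they are disjoint.

Let $\nu_1$ and $\nu_2$ be the live children of $\nu$ with the most and the second most users. A missing child counts as having no users. Group the users at $\nu$ by their part and by their outcomes on the tests from live children other than $\nu_1$. By laminarity there are at most $q(qn_{\nu_2}+1)$ groups. Within a group, the users that fail a given test from $\nu_1$ can be told apart only by tests of the first kind, so there are at most $q+1$ of them. Hence every test in $K(u)$ is failed by at most $q+1$ users in the group of $u$, and the group has size at most $1+q(q+1)\le q^3$. We conclude that
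\[
 n_\nu\le q^6\max(1,n_{\nu_2}).
\]
So if $n_\nu>q^{6i}$ with $i\ge1$, then $\nu$ has two live children with more than $q^{6(i-1)}$ users each. By induction it has at least $2^i$ live descendants. Thus $n_\nu\le q^{6(1+\log q)}$.

At most $2q$ nodes are live or have a live child. A user at any other node passes only $\neq$-tests, so its part has at most $q+1$ members. This proves the bound on $\rig_\cL$. After Lemma~\ref{lem:rule} we therefore have $\log n=\Oh((\log(k+m)+\log\log n)^2)$, and so $\log n=\Oh(\log^2(k+m))$.
\end{proof}

\subsection{Regular constraints and concrete languages}\label{sec:examples}

We recall some notions from~\cite{GKW14}. A \emph{regular} constraint is determined by a family of \emph{eligible} subsets of its scope. It holds if, for every user, the set of tasks of the scope given to that user is empty or eligible. It is \emph{intersection-closed} if nonempty intersections of eligible sets are eligible, where only sets that occur in some satisfying plan count as eligible. Examples are binding-of-duty $s=s'$ and upper bounds on the number of tasks per user.

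We use two results of~\cite{GKW14} on a finite set $\Gamma$ of regular constraint types. If all types are intersection-closed, then in polynomial time one can either reject, or merge tasks that must share a user until all singletons are eligible (Lemma~5 there). Otherwise \WSP{} over $\Gamma$ has no polynomial compression unless \collapse{} (Theorem~3 there, which is proved by a parameter-preserving reduction from \textsc{hitting set}).

\begin{corollary}\label{cor:regular}
Assume \nocollapse. Let $\cL$ be a bounded language with arbitrarily large members, and let $\Gamma$ be a finite set of regular constraint types. Then $\WSP_2(\cL)$ with additional constraints from $\Gamma$ has a polynomial kernel if and only if $\cL$ is tame and all types in $\Gamma$ are intersection-closed. The same holds for $\WSP_*(\cL)$, even if atoms $\rho(s,s)$ are allowed.
\end{corollary}
\begin{proof}
Both conditions are necessary, by Theorem~\ref{thm:main} and the quoted lower bound. For the latter, note that $\cL$ contains organizations of every size whose only relation is $\neq$.

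For sufficiency, merge tasks until all singletons are eligible. This may create atoms $\rho(s,s)$. Split each list $A(s)$ into at most $2^\sigma=\Oh(1)$ classes according to $\{\rho:\rho(u,u)\}$, and run the rule with each $u\in A(s)$ to be isolated in its own class. The replacements in Lemma~\ref{lem:rule} then preserve the atoms $\rho(s,s)$ as well. They move the tasks of the deleted user to distinct users that have no other task. As singletons are eligible, the regular constraints hold again once all these tasks have been moved. The final organization is $\Oh(k(1+\ln n))$-rigid, so Theorem~\ref{thm:rigid} gives $n\le k^{\Oh(1)}$.
\end{proof}

Next we give a simple sufficient condition for tameness. A \emph{triangular pattern} of size $d$ in $\rho$ consists of pairs $(u_i,v_i)\in\rho$, $i\in[d]$, with $(u_i,v_j)\notin\rho$ for all $i>j$. This is a semi-ladder~\cite{FPST19} in the complement of $\rho$.

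\begin{proposition}\label{prop:triangular}
A bounded language whose triangular patterns have bounded size is tame.
\end{proposition}
\begin{proof}
Matchings are triangular patterns. In a tower $f$ of height $h$, let $g_j$ and $\rho_j$ be the map and the relation of the $(j,0)$-child. Put $u_j=f(1^{j-1}0\dots0)$ and $v_j=g_j(1^{j-1}0)$. Then $\rho_j(u_j,v_j)$ holds by (T1), and $\rho_j(u_i,v_j)$ fails for $i>j$ by (T2). At least $(h-1)/\sigma$ of the relations $\rho_j$ coincide, and they give a triangular pattern.
\end{proof}

This covers the relation ``in different departments'', which has no triangular pattern of size three. It covers ``not in conflict'' for conflict graphs without a $K_{t,t}$ subgraph, where there is none of size $2t$. It also covers $P(u,v)\neq0$, where users are vectors over a field and $P$ is a fixed polynomial, because the matrix of values of $P$ has bounded rank.

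The condition is not necessary, as the following family shows. Fix a finite digraph $H$, possibly with loops. Give every user a \emph{grade} in $V(H)$ and a real \emph{score}. Let $\rho(u,v)$ hold if $H$ has an arc from the grade of $u$ to the grade of $v$, and $u$ has a higher score than $v$. The resulting language $\cL_H$ is bounded and closed under cloning. It has triangular patterns of all sizes as soon as $H$ has an arc.

\begin{proposition}\label{prop:graded}
The language $\cL_H$ is tame if and only if $H$ is acyclic.
\end{proposition}
\begin{proof}
Suppose that $H$ has a directed cycle. Then every map with increasing scores into one grade of the cycle is a tower. This follows as for linear orders in Section~\ref{sec:prelim}, placing the $(j,1)$-children in the next grade of the cycle and the $(j,0)$-children in the previous one.

Suppose that $H$ is acyclic, and number the grades so that arcs go from higher to lower grades. Consider one grade of a $q$-rigid organization, and let $N$ be the number of users in lower grades. Group the users of this grade by their part and by how many of those $N$ users have a smaller score. There are at most $q(N+1)$ groups. Let $u$ have the highest score in its group. Apart from $\neq$-tests, every test passed by $u$ is passed by the whole group, so the group has at most $q+1$ members. Induction over the grades gives $\rig_{\cL_H}(q)\le q^{\Oh(|V(H)|)}$. By Theorem~\ref{thm:gap}, $\cL_H$ is tame.
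\end{proof}

\section{Conclusion}\label{sec:conclusion}

\begin{table}[t]
\centering
\small
\begin{tabular}{@{}lcccl@{}}
\toprule
relation (besides $\neq$) & tame & $\WSP_1$ & $\WSP_2$, $\WSP_*$ & reference\\
\midrule
different departments & yes & PK & PK & Prop.~\ref{prop:triangular}\\
no conflict, $K_{t,t}$-free conflicts & yes & PK & PK & Prop.~\ref{prop:triangular}\\
polynomial inequation & yes & PK & PK & Prop.~\ref{prop:triangular}\\
graded seniority, $H$ acyclic & yes & PK & PK & Prop.~\ref{prop:graded}\\
\midrule
graded seniority, $H$ not acyclic & no & no PK & no PK & Prop.~\ref{prop:graded}\\
linear seniority order & no & no PK & no PK & Cor.~\ref{cor:order}\\
same department & no & no PK & no PK & Lemma~\ref{lem:clone}; cf.~\cite{CGY13}\\
same user & no & PK & no PK & \cite{CGY13,GKW14}\\
\bottomrule
\end{tabular}
\caption{Existence of a polynomial kernel (PK) for some languages. Negative entries assume \nocollapse.}
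\label{table:overview}
\end{table}

We have determined which languages of binary relations give \WSP{} a polynomial kernel in the Wang--Li model with separation-of-duty. Assuming \nocollapse, one rule for deleting users finds such a kernel whenever any polynomial compression exists. Table~\ref{table:overview} lists some examples. The replacements behind the rule never make a true atom false, so the rule also preserves the optimum when one minimizes the total weight of violated constraints.

Two cases lie outside the classification. The first is $\WSP_1$ for languages that contain all cubes and are not covered by Theorem~\ref{thm:main}(c). Equality is such a language, and it shows that merging tasks can succeed where deleting users does not. The second is that of relations of arity at least three that are neither regular nor monotone combinations of binary ones. It also remains open whether the factor $\log\log q$ in Theorem~\ref{thm:gap} can be removed.

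\end{document}
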